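\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}

\theoremstyle{definition}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shB}{\mathcal{B}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shQ}{\mathcal{Q}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A short proof of the Hilbert-Kunz formula]
{A short proof of the rationality of the Hilbert-Kunz multiplicity
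in graded dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brenner's formula for the Hilbert-Kunz
multiplicity of a homogeneous ideal in a two-dimensional normal graded
domain, and hence of the rationality of this number. The formula is read
off from an estimate for the colength of a single ideal which holds in
every characteristic. Neither Serre duality nor any estimate for a first
cohomology group is needed, and the existence of the strong
Harder-Narasimhan filtration is proved rather than quoted.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a local or graded Noetherian ring of dimension $d$ and prime
characteristic $p$, and let $I=(f_1,\ldots,f_n)$ be an ideal of finite
colength. For $q=p^e$ put $I^{[q]}=(f_1^q,\ldots,f_n^q)$. The study of
the lengths $\lambda(R/I^{[q]})$ goes back to Kunz \cite{kunz}. Monsky
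\cite{monsky} proved that
$$ e_{HK}(I)=\lim_{q\to\infty}\lambda(R/I^{[q]})/q^d $$
exists, and raised the question whether this Hilbert-Kunz multiplicity
is rational. In general it is not, see \cite{brennerirrational}. For
homogeneous ideals in graded dimension two the answer is positive. This
is a theorem of Brenner \cite{brenner}, found independently by Trivedi
\cite{trivedi} for ideals generated by linear forms.

The precise statement involves the syzygy bundle
$\shS=\Syz(f_1,\ldots,f_n)$ on the curve $Y=\Proj R$. For $q\gg0$ the
Harder-Narasimhan filtration of the Frobenius pull-back $F^{e*}\shS$ has
strongly semistable quotients. Write their ranks as $r_1,\ldots,r_t$ and
their slopes as $-q\deg(Y)\nu_1,\ldots,-q\deg(Y)\nu_t$. The $r_k$ and
the rational numbers $\nu_k$ do not depend on $q\gg0$.

\begin{theoremintro}[{\cite[Theorem 3.6]{brenner}}]
\label{intro}
Let $R$ be a normal standard-graded domain of dimension two over an
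algebraically closed field of characteristic $p>0$. If homogeneous
elements $f_1,\ldots,f_n$ of degrees $d_1,\ldots,d_n$ generate an
$R_+$-primary ideal $I$, then $e_{HK}(I)$ is the rational number
$$ \frac{\deg(Y)}{2}
\Big(\sum_{k=1}^t r_k\nu_k^2-\sum_{i=1}^n d_i^2\Big)\,. $$
\end{theoremintro}

The known proofs, in \cite{brenner}, \cite[Section 4]{trivedi} and
\cite{brennerfunction}, share one plan. They quote Langer
\cite[Theorem 2.7]{langer} for the existence of the filtration, and then
determine $h^0((F^{e*}\shS)(m))$ exactly for most $m$, using Serre
duality to show that a first cohomology group vanishes. The twists $m$
close to one of the numbers $q\nu_k$ require a separate estimate. To put
the pieces together, \cite{brenner} sums over each interval between
consecutive $q\nu_k$ and rearranges the result. The papers \cite{trivedi}
and \cite{brennerfunction} treat strongly semistable bundles first and
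then prove that $h^0$ is additive along the filtration once the slopes
are far enough apart.

In this paper we never compute $h^0$ exactly. A single inequality
(Lemma \ref{sections}) determines $h^0$ of any bundle up to an error
which depends only on the rank and the genus. It covers all twists at
once, so the ranges, the exceptional twists and the additivity statement
disappear. Summing it shows that the expression in Theorem \ref{intro},
formed with the \emph{ordinary} Harder-Narasimhan filtration,
approximates the colength of $I$ itself, in any characteristic
(Proposition \ref{colength}). If $I$ is replaced by $I^{[q]}$, the
expression grows like $q^2$ and the error at most like $q$, and the
theorem follows. We also include a short proof of Langer's theorem for
curves (Proposition \ref{strong}), so that Theorem \ref{intro} rests only
on the textbook facts collected in Section \ref{pre}.

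The ingredients have the following sources. The passage to the syzygy
bundle is that of \cite{brenner} and \cite{trivedi}. The inequality in
Lemma \ref{sections} was proved by H.~Chen \cite[Section 2]{chen} in work
on Hilbert-Samuel functions, with the help of Serre duality. We use
instead the classical bound for sections of a semistable bundle which
underlies the Le Potier-Simpson estimate \cite[Section 3.3]{hl}. The
piecewise linear function that we sum is, in the limit, Trivedi's density
function \cite{trivedidensity}. The idea of proving Langer's theorem by
induction on the rank, cutting the bundle at its own slope, is due to
Mehta and Trivedi \cite[Theorem 2.12]{mehtatrivedi}. We replace their
successive corrections of the cut by one extremal choice.

\section{Preliminaries}
\label{pre}

Let $Y$ be a smooth projective curve of genus $g$ over an algebraically
closed field $K$. A bundle is a locally free sheaf of finite rank on $Y$,
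and a subbundle is a subsheaf with locally free quotient. Filtrations are
always by subbundles, with non-zero quotients. A bundle $\shS\neq0$ has
slope $\mu(\shS)=\deg(\shS)/\rk(\shS)$. It is semistable if no non-zero
subsheaf, or equivalently no non-zero subbundle, has larger slope. Line
bundles are semistable, and twisting by a line bundle preserves
semistability. We use three standard facts; for the last two see
\cite[Chapter 1]{hl}.

\begin{enumerate}
\item[(a)] Riemann's inequality:
$h^0(\shS)\geq\deg(\shS)+(1-g)\rk(\shS)$.
\item[(b)] If there is a non-zero map $\shA\to\shB$ between semistable
bundles, then $\mu(\shA)\leq\mu(\shB)$. In particular, a semistable
bundle of negative slope has no non-zero section.
\item[(c)] A bundle $\shS\neq0$ has exactly one filtration
$0=\shS_0\subset\ldots\subset\shS_t=\shS$ whose quotients
$\shQ_k=\shS_k/\shS_{k-1}$ are semistable with strictly decreasing
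slopes, its Harder-Narasimhan filtration.
\end{enumerate}

If $K$ has characteristic $p>0$ and $q=p^e$, we write $\shS^q$ for the
pull-back of $\shS$ under the $e$-th power of the absolute Frobenius of
$Y$. This operation preserves ranks and short exact sequences of bundles,
and it multiplies degrees by $q$. The bundle $\shS$ is strongly
semistable if $\shS^q$ is semistable for all $q\geq1$. A
Harder-Narasimhan filtration is called strong if its quotients are
strongly semistable. By (c), the pull-back of a strong Harder-Narasimhan
filtration is again a strong Harder-Narasimhan filtration.

We work in the following setting, which includes the standard-graded one.

\begin{situation}
\label{situation}
Let $R$ be a normal $\NN$-graded domain of dimension two, of finite type
over the algebraically closed field $R_0=K$, such that $R_1$ generates an
$R_+$-primary ideal. Then $Y=\Proj R$ is a smooth projective curve and
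$\shO(1)$ is an ample line bundle. Let $g$ be the genus of $Y$ and put
$\delta=\deg(Y)=\deg\shO(1)$. Let $I=(f_1,\ldots,f_n)$ be an
$R_+$-primary ideal, where $f_i$ is homogeneous of degree $d_i$.
\end{situation}

The $f_i$ have no common zero on $Y$, so they define an exact sequence of
bundles
\begin{equation}
\label{syzygy}
0\lra\Syz(f_1,\ldots,f_n)\lra\bigoplus_{i=1}^n\shO(-d_i)
\lra\shO\lra0\,.
\end{equation}
The syzygy bundle $\shS=\Syz(f_1,\ldots,f_n)$ has rank $n-1$ and degree
$-\delta\sum_i d_i$. Normality gives $H^0(Y,\shO(m))=R_m$ for all
$m\in\ZZ$. Hence, after twisting \eqref{syzygy} by $\shO(m)$, the
cokernel on global sections is $(R/I)_m$, and
\begin{equation}
\label{piece}
\lambda((R/I)_m)
=h^0(\shO(m))-\sum_{i=1}^n h^0(\shO(m-d_i))+h^0(\shS(m))\,.
\end{equation}
In characteristic $p$, pulling back \eqref{syzygy} shows that
$\shS^q=\Syz(f_1^q,\ldots,f_n^q)$.

\section{The colength of a single ideal}

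In this section the characteristic is arbitrary. We write
$x^+=\max(x,0)$ and $c=\max(g-1,1)$.

\begin{lemma}
\label{sections}
Let $\shS$ be a bundle on $Y$ with Harder-Narasimhan quotients $\shQ_k$,
and put $D=\sum_k(\deg\shQ_k)^+$. Then
$$ |h^0(\shS)-D|\leq c\rk(\shS)\,. $$
\end{lemma}

\begin{proof}
The quotients of positive degree come first, so some member $\shS_j$ of
the filtration, possibly $0$, has degree $D$. By (a),
$h^0(\shS)\geq h^0(\shS_j)\geq D-c\rk(\shS)$.

For the upper bound fix a closed point $P\in Y$ and put
$a_k=\lfloor\mu(\shQ_k)^+\rfloor+1$. By (b) the bundle $\shQ_k(-a_kP)$
has no non-zero section. Thus $h^0(\shQ_k)$ is at most the length of
$\shQ_k/\shQ_k(-a_kP)$, which is
$a_k\rk(\shQ_k)\leq(\deg\shQ_k)^++\rk(\shQ_k)$. Hence
$h^0(\shS)\leq\sum_k h^0(\shQ_k)\leq D+\rk(\shS)$.
\end{proof}

\begin{proposition}
\label{colength}
In Situation \ref{situation}, let the Harder-Narasimhan quotients of
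$\shS=\Syz(f_1,\ldots,f_n)$ have ranks $s_k$ and slopes $-\delta\tau_k$.
Let $N\geq\sum_i d_i$ be an integer such that $R_m\subseteq I$ for all
$m\geq N$. Then
$$ \Big|\,\lambda(R/I)-\frac{\delta}{2}
\Big(\sum_k s_k\tau_k^2-\sum_i d_i^2\Big)\Big|
\leq 2n(c+\delta)N\,. $$
\end{proposition}

\begin{proof}
Comparing ranks and degrees gives
\begin{equation}
\label{relations}
\sum_k s_k=n-1\,,\qquad \sum_k s_k\tau_k=\sum_i d_i\,.
\end{equation}
The first member of the filtration maps non-trivially to some
$\shO(-d_i)$, so $\tau_k\geq\tau_1\geq\min_i d_i\geq0$ by (b). Together
with \eqref{relations} this puts all $\tau_k$ in the interval $[0,N]$.

The Harder-Narasimhan quotients of $\shS(m)$ have degrees
$\delta s_k(m-\tau_k)$. Apply Lemma \ref{sections} to every bundle in
\eqref{piece}. Their ranks add up to $2n$, so for each $m$ the number
$\lambda((R/I)_m)$ differs by at most $2nc$ from
\begin{equation}
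\label{density}
\delta\Big(m^+-\sum_i(m-d_i)^++\sum_k s_k(m-\tau_k)^+\Big)\,.
\end{equation}
Now sum over $m=0,\ldots,N-1$. Counted with multiplicity, the bracket
consists of $2n$ terms $\pm(m-a)^+$ with $a\in[0,N]$. On $[0,N]$ the
function $(x-a)^+$ is monotone with values in $[0,N]$, so
$\sum_{m=0}^{N-1}(m-a)^+$ differs by at most $N$ from
$\int_0^N(x-a)^+\,dx=(N-a)^2/2$. Therefore $\lambda(R/I)$ differs by at
most $2ncN+2n\delta N$ from
$$ \frac{\delta}{2}
\Big(N^2-\sum_i(N-d_i)^2+\sum_k s_k(N-\tau_k)^2\Big)\,. $$
By \eqref{relations} the coefficients of $N^2$ and of $N$ in this
expression vanish, and what remains is the expression in the statement.
\end{proof}

\section{Main results}

From now on $K$ has characteristic $p>0$, and $q$, $q'$ denote powers of
$p$. We first show that the numbers occurring in Theorem \ref{intro}
exist.

\begin{proposition}[Langer]
\label{strong}
For every bundle $\shS\neq0$ on $Y$ there is a $q$ such that the
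Harder-Narasimhan filtration of $\shS^q$ is strong.
\end{proposition}

\begin{proof}
We use induction on the rank, and we may assume that $\shS$ is not
strongly semistable. Put $\mu=\mu(\shS)$. Call a non-zero subbundle of
some $\shS^q$ \emph{steep} if it has a filtration whose quotients are
strongly semistable of slopes $>q\mu$, in any order. Pull-backs of steep
subbundles are steep. Since $\shS^q$ has slope $q\mu$, it is not itself
steep.

Steep subbundles exist. Indeed, by assumption some $\shS^q$ has a
subbundle of slope $>q\mu$. Take one of the smallest possible rank, with
$q$ allowed to vary. It is strongly semistable, because a destabilizing
subbundle of one of its pull-backs would be a competitor of smaller rank.

Now take a steep subbundle $\shT\subset\shS^q$ of the largest possible
rank, again with $q$ allowed to vary. Both $\shT$ and $\shS^q/\shT$ are
non-zero and of smaller rank than $\shS$. After a further pull-back we
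may therefore assume that both have strong Harder-Narasimhan filtrations.
Let $\shA$ be the last quotient in the filtration of $\shT$, and let
$\shB$ be the first quotient in the filtration of $\shS^q/\shT$.

We have $\mu(\shB)\leq q\mu$, since otherwise the preimage of $\shB$ in
$\shS^q$ would be steep and of larger rank than $\shT$. On the other
hand, let $(\shT_j)$ be a filtration which exhibits $\shT$ as steep, and
let $j$ be the first index for which $\shT_j\to\shA$ is non-zero. We get
a non-zero map $\shT_j/\shT_{j-1}\to\shA$, so $\mu(\shA)>q\mu$ by (b).
Thus $\mu(\shA)>\mu(\shB)$, and the two strong Harder-Narasimhan
filtrations join to give one of $\shS^q$.
\end{proof}

Apply this to $\shS=\Syz(f_1,\ldots,f_n)$. If the Harder-Narasimhan
filtration of $\shS^q$ is strong, with quotients $\shQ_1,\ldots,\shQ_t$,
put
$$ r_k=\rk(\shQ_k)\,,\qquad
\nu_k=-\frac{\mu(\shQ_k)}{q\delta}\in\mathbb{Q}\,. $$
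The quotients for $\shS^{qq'}$ are then the $\shQ_k^{q'}$, so these
numbers are the same for all large $q$.

\begin{theorem}
\label{main}
In Situation \ref{situation}, with $K$ of characteristic $p>0$, we have
$$ \lambda(R/I^{[q]})=\frac{\deg(Y)}{2}
\Big(\sum_{k=1}^t r_k\nu_k^2-\sum_{i=1}^n d_i^2\Big)\,q^2+O(q)\,. $$
Hence $e_{HK}(I)$ is the coefficient of $q^2$, which is rational.
\end{theorem}

\begin{proof}
Let $y_1,\ldots,y_\ell\in R_+$ be homogeneous generators of the
$K$-algebra $R$. Choose $a$ with $y_j^a\in I$ for all $j$, and an integer
$N$ which is at least $\sum_i d_i$ and at least $a\sum_j\deg(y_j)$. A
monomial in the $y_j$ of degree $\geq qN$ is divisible by some
$y_j^{aq}$, so $R_m\subseteq I^{[q]}$ for all $m\geq qN$.

We may thus apply Proposition \ref{colength} to $f_1^q,\ldots,f_n^q$,
with $qN$ in place of $N$. The degrees are $qd_i$ and the syzygy bundle
is $\shS^q$, so for $q\gg0$ we have $s_k=r_k$ and $\tau_k=q\nu_k$. This
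gives the formula with an error of at most $2n(c+\delta)Nq$.
\end{proof}

This proves Theorem \ref{intro}. Rationality extends to all graded
domains by the reduction of \cite[Corollary 3.7]{brenner}.

\begin{corollary}
Let $R$ be any $\NN$-graded domain of dimension two and of finite type
over an algebraically closed field $R_0=K$ of characteristic $p>0$. Then
$e_{HK}(I)$ is rational for every homogeneous $R_+$-primary ideal $I$.
\end{corollary}

\begin{proof}
Divide the grading by the greatest common divisor of the degrees which
occur. Inverting all non-zero homogeneous elements of $R$ then gives a
ring $L[T,T^{-1}]$, where $L$ is a field and $\deg(T)=1$. Write
homogeneous algebra generators of $R$ as $u_jT^{b_j}$ with $u_j\in L$ and
$b_j\geq1$, and choose $v_j$ in an algebraic closure of $L$ with
$v_j^{b_j}=u_j$. The elements $v_jT$ generate a standard-graded
$K$-domain which contains $R$ and is finite over it. Its normalization
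$S$ and the ideal $IS$ are as in Situation \ref{situation}, so
$e_{HK}(IS)$ is rational.

For a finite extension of local domains with the same residue field,
extending an ideal of finite colength multiplies its Hilbert-Kunz
multiplicity by the degree of the extension of fraction fields
\cite[Theorem 2.7]{wy}. Applied to $R_{R_+}\subseteq S_{S_+}$, this shows
that $e_{HK}(I)$ is rational.
\end{proof}

\section{Remarks and Examples}

We close with two comments on the method and two special cases of the
formula.

\begin{remark}
For $I^{[q]}$ with $q\gg0$, the estimate \eqref{density} says that
$\lambda((R/I^{[q]})_m)$ differs by at most $2nc$ from $q\varphi(m/q)$,
where
$$ \varphi(x)=\delta\Big(x^+-\sum_i(x-d_i)^+
+\sum_k r_k(x-\nu_k)^+\Big)\,. $$
So the proof also identifies $\varphi$ as the Hilbert-Kunz density
function of \cite{trivedidensity}, and it shows that the convergence to
$\varphi$ is uniform of order $1/q$.
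\end{remark}

\begin{remark}
The error term $O(q)$ in Theorem \ref{main} is the one obtained in
\cite{brenner} and \cite{trivedi}. The error is in fact bounded
\cite{brennerfunction}. This refinement uses the exact values of $h^0$,
and we do not reprove it here.
\end{remark}

\begin{example}
For two parameters the syzygy bundle is $\shO(-d_1-d_2)$. Thus $t=r_1=1$
and $\nu_1=d_1+d_2$, and Theorem \ref{main} gives
$e_{HK}(f_1,f_2)=\deg(Y)d_1d_2$.
\end{example}

\begin{example}
Let $R$ be the homogeneous coordinate ring of a smooth plane curve of
degree $h$, and let $I=R_+$ be generated by the three variables. Listed
with multiplicities $r_k$, the $\nu_k$ are two numbers $3-\nu\leq\nu$.
Both are at least $1$, as in the proof of Proposition \ref{colength}.
Hence $3/2\leq\nu\leq2$ and
$$ e_{HK}(R_+)=\frac h2\big((3-\nu)^2+\nu^2-3\big)
=\frac{3h}{4}+h\Big(\nu-\frac32\Big)^2\,, $$
in agreement with \cite[Section 4]{brenner} and
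\cite[Section 5]{trivedi}.
\end{example}

\end{document}
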